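\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\var}{\operatorname{var}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tl}{\tilde}

\begin{document}

\title{Doeblin measures: a short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Berger, Conache, Johansson and
  \"Oberg that a positive Doeblin function ($g$-function) with
  \[\limsup_{n\to\infty}\sqrt n\,\var_n\log g<2\]
  has only one Doeblin measure ($g$-measure). The proof rests on one inequality
  for the variations of the resolvent of the transfer operator. It needs no
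  coupled process, no renewal theory and no ergodic theorem.

  We also show that $2$ can be replaced by $2\sqrt2$, so that $2$ is not the
  critical constant for uniqueness.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}\noindent
This paper contains an elementary proof of the uniqueness theorem of Berger,
Conache, Johansson and \"Oberg~\cite{bcjo}, which says that a Doeblin function
$g>0$ determines its Doeblin measure as soon as
\begin{equation}\label{eq:assumption}
  \limsup_{n\to\infty}\sqrt n\,\var_n\log g<2.
\end{equation}
These measures go back to Doeblin and Fortet (1937,~\cite{doeblin}) and are
known in ergodic theory as $g$-measures, after Keane (1972,~\cite{keane}). We
use the terminology of~\cite{bcjo}.

In Section~\ref{sec:uniq} we prove the theorem. Distinct Doeblin measures give
rise to mutually singular ones, so it is enough to bound the total variation
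distance between two Doeblin measures away from $1$. For this we apply the
resolvent of the transfer operator to a test function and ask by how much the
$m$th variation of the result falls short of its full oscillation. If the two
measures were too far apart, this shortfall, divided by $m$, would drop by a
fixed amount at each step of a geometric sequence of scales. That cannot happen,
because it is finite and nonnegative.

In Section~\ref{sec:better} we sharpen one estimate, and the same argument then
gives the constant $2\sqrt2$. The second result of~\cite{bcjo}, an example of a
unique Doeblin measure without weak mixing, is independent of the uniqueness
theorem and is not treated here.

\subsection{Preliminaries}

\subsubsection{Notation and basic definitions}
Fix a finite alphabet $A$ and give $X=A^{\{0,1,2,\dots\}}$ the product topology.
Prepending a word $w$ to $x\in X$ gives the point $wx$. We put
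$\kappa(x,y)=\inf\{i:x_i\ne y_i\}$ and, for a continuous $f:X\to\mathbb R$,
\[
  \var_n f=\sup\{|f(x)-f(y)|:\kappa(x,y)\ge n\},\qquad n\ge0.
\]
These seminorms decrease with $n$, and $\var_0f=\max f-\min f$. We call $f$
\emph{local} if $\var_nf=0$ for some $n$, and we write $\mu(f)$ for
$\int f\,d\mu$.

\subsubsection{Doeblin functions and Doeblin measures}
\begin{definition}
  A \emph{regular Doeblin function} is a continuous $g:X\to(0,1]$ with
  $\sum_{a\in A}g(ax)=1$ for every $x$. Its \emph{transfer operator} is
  \[Lf(x)=\sum_{a\in A}g(ax)f(ax).\]
  A \emph{Doeblin measure} is a Borel probability measure $\mu$ with
  $L^*\mu=\mu$.
\end{definition}
At least one Doeblin measure exists, by the Schauder--Tychonoff theorem. For
$b\ge0$, the iterates of $L$ are given by
\[
  L^bf(x)=\sum_{w\in A^b}\xi^b_x(w)f(wx),\qquad
  \xi_x^b(a_b\cdots a_1)=\prod_{k=1}^b g(a_k\cdots a_1x),
\]
and each $\xi^b_x$ is a probability distribution on $A^b$. Throughout,
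$r_n=\var_n\log g$.

\subsection{Previous results on uniqueness and non-uniqueness}
Uniqueness was obtained for $\sum r_n<\infty$ by Doeblin and
Fortet~\cite{doeblin}, for $\sum e^{-r_1-\dots-r_n}=\infty$ by
Berbee~\cite{berbee}, and for $\sum r_n^2<\infty$ by Johansson and
\"Oberg~\cite{johob}. In the other direction, Bramson and Kalikow~\cite{bramson}
found a regular $g$ with several Doeblin measures, and Berger, Hoffman and
Sidoravicius~\cite{berger} found such examples with
$\sum r_n^{2+\epsilon}<\infty$, for any given $\epsilon>0$.

Johansson, \"Oberg and Pollicott~\cite{jop} reached $r_n=o(n^{-1/2})$ by
combining a block coupling with Hellinger integrals and the renewal theorem; see
Hulse~\cite{hulse} for a corrected form of the renewal bound. The proof under
\eqref{eq:assumption} in~\cite{bcjo}, which is the only one we know of, also
uses that coupling. It bounds the length of agreement from below by an auxiliary
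Markov chain, applies to the excursions of this chain a theorem of Kesten on
sums with infinite mean, and concludes with Birkhoff's theorem.

We keep the geometric blocks and the Hellinger estimate of~\cite{jop,bcjo}.
Lemma~\ref{lem:overlap} below is essentially the total variation lemma
of~\cite{bcjo}, and we include its proof. Our contribution is
Proposition~\ref{prop:gap}, which replaces the rest of that argument, together
with the sharper Lemma~\ref{lem:better}. The recursion in the proposition is an
analytic counterpart of the renewal estimates in~\cite{jop,hulse}. Taking a
lower limit of differences of discounted sums is the vanishing discount method
of Markov decision theory, as in Sch\"al~\cite{schal}. The reduction to mutually
singular invariant measures is standard for Markov operators.

\subsection{Our results}
The first statement is the main theorem of~\cite{bcjo}, and the second
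strengthens it.

\begin{theorem}[\cite{bcjo}]\label{thm:main}
  A regular Doeblin function with $\limsup_{n\to\infty}\sqrt n\,r_n<2$ has
  exactly one Doeblin measure.
\end{theorem}

\begin{theorem}\label{thm:better}
  The same conclusion holds if $\limsup_{n\to\infty}\sqrt n\,r_n<2\sqrt2$.
\end{theorem}

\begin{remark}
  It is conjectured in~\cite{bcjo} that there is a finite critical constant for
  uniqueness on the scale $n^{-1/2}$, and the authors ask whether it equals $2$.
  Theorem~\ref{thm:better} answers this question in the negative. We do not
  know whether a finite critical constant exists, and we make no claim that
  $2\sqrt2$ is optimal.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:uniq}
We first record how $L^b$ acts on variations.

\subsection{The block overlap}
For $m,b\ge0$, define
\[
  \omega(m,b)=\inf_{\kappa(x,y)\ge m}\ \sum_{w\in A^b}
  \min\{\xi^b_x(w),\xi^b_y(w)\}.
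\]
It is positive, being at least $(\min g)^b$. For continuous $\phi$ and
$0<p\le\omega(m,b)$, we have the classical Doeblin--Dobrushin contraction
\begin{equation}\label{eq:contract}
  \var_m L^b\phi\le p\var_{m+b}\phi+(1-p)\var_0\phi.
\end{equation}
Indeed, if $\kappa(x,y)\ge m$, there is a measure of mass $p$ on $A^b$ lying
below both $\xi_x^b$ and $\xi_y^b$. Since $\kappa(wx,wy)\ge m+b$, this common
part contributes at most $p\var_{m+b}\phi$ to $L^b\phi(x)-L^b\phi(y)$. The two
remainders have mass $1-p$ each and contribute at most $(1-p)\var_0\phi$.

\subsection{Bounding the overlap}
The hypothesis on $r_n$ enters only through the following lemma.

\begin{lemma}\label{lem:overlap}
  Under \eqref{eq:assumption}, there are integers $K\ge2$ and $M\ge1$ such that
  \begin{equation}\label{eq:K}
    \omega(m,b)\ge\frac1K\qquad
    \text{whenever $m\ge M$ and $0\le b\le(K-1)m$.}
  \end{equation}
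\end{lemma}

\begin{proof}
  Choose $c<2$ and $M$ with $r_n\le c/\sqrt n$ for $n\ge M$. Let $m,b$ be as in
  \eqref{eq:K} and let $\kappa(x,y)\ge m$. For $w=a_b\cdots a_1$, put
  \[
    g_k=g(a_k\cdots a_1x),\qquad \tl g_k=g(a_k\cdots a_1y),\qquad
    \delta_k=\tfrac12\log(g_k/\tl g_k).
  \]
  Then $|\delta_k|\le r_{m+k}/2$, so for every $w$,
  \begin{equation}\label{eq:delta}
    \sum_{k=1}^b\delta_k^2\le\frac{c^2}4\sum_{n=m+1}^{Km}\frac1n
    \le\frac{c^2}4\log K.
  \end{equation}
  Summing over $a_b,\dots,a_1$ in turn shows that
  $Q(w)=\prod_{k}\frac12(g_k+\tl g_k)$ is a probability distribution on $A^b$.
  As $\cosh\delta\le e^{\delta^2/2}$,
  \[
    \sqrt{\xi_x^b(w)\xi_y^b(w)}=\frac{Q(w)}{\prod_k\cosh\delta_k}
    \ge K^{-c^2/8}\,Q(w).
  \]
  Summing over $w$ and using the Cauchy--Schwarz inequality, we get
  \[
    K^{-c^2/4}\le\sum_w\min\{\xi_x^b,\xi_y^b\}\cdot\sum_w\max\{\xi_x^b,\xi_y^b\}
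    \le2\sum_w\min\{\xi_x^b,\xi_y^b\}.
  \]
  Hence \eqref{eq:K} holds for any $K$ with $K^{1-c^2/4}\ge2$.
\end{proof}

\subsection{The variations of the resolvent}

\begin{proposition}\label{prop:gap}
  Let $g$ be a regular Doeblin function satisfying \eqref{eq:K}. If $\mu,\nu$
  are Doeblin measures and $f:X\to[0,1]$ is local, then
  \[\mu(f)-\nu(f)\le1-\frac1K.\]
\end{proposition}

\begin{proof}
  Write $\Delta=\mu(f)-\nu(f)$. For $0<\beta<1$ and $m\ge0$, let
  \[
    u_\beta=\sum_{k=0}^\infty\beta^kL^kf,\qquad
    D_m(\beta)=\var_0u_\beta-\var_mu_\beta,\qquad
    e_m=\liminf_{\beta\uparrow1}D_m(\beta).
  \]
  Thus $e_m\in[0,\infty]$ and $e_0=0$. Both measures are $L^*$-invariant, so
  \begin{equation}\label{eq:osc}
    \var_0u_\beta\ge\mu(u_\beta)-\nu(u_\beta)=\frac{\Delta}{1-\beta}.
  \end{equation}
  Let $0<p\le\omega(m,b)$. By \eqref{eq:contract},
  $\var_mL^bu_\beta\le\var_0u_\beta-pD_{m+b}(\beta)$. Taking $\var_m$ in the
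  identity $u_\beta=\sum_{k<b}\beta^kL^kf+\beta^bL^bu_\beta$ therefore gives
  \[
    D_m(\beta)\ge p\beta^bD_{m+b}(\beta)+(1-\beta^b)\var_0u_\beta
    -\sum_{k=0}^{b-1}\var_mL^kf.
  \]
  We insert \eqref{eq:osc} and let $\beta\uparrow1$ to obtain
  \begin{equation}\label{eq:key}
    e_m\ge p\,e_{m+b}+\sum_{k=0}^{b-1}\bigl(\Delta-\var_mL^kf\bigr).
  \end{equation}

  Fix $N\ge M$ with $\var_Nf=0$. First apply \eqref{eq:key} with $m=0$, $b=N$
  and $p=\omega(0,N)>0$. Since $e_0=0$, we find that $e_N<\infty$.

  Next apply it with $m\ge N$, $b=(K-1)m$ and $p=1/K$. For $k<b$ we have
  $\var_{m+k}f=0$, so \eqref{eq:contract} and \eqref{eq:K} give
  $\var_mL^kf\le1-1/K$. After division by $m$, this yields
  \[
    \frac{e_m}{m}\ge\frac{e_{Km}}{Km}+(K-1)\Bigl(\Delta-1+\frac1K\Bigr).
  \]
  Using this for $m=N,KN,\dots,K^{j-1}N$, together with $e_{K^jN}\ge0$, we get
  \[
    \infty>\frac{e_N}{N}\ge j(K-1)\Bigl(\Delta-1+\frac1K\Bigr)
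    \qquad\text{for all }j\ge1.
  \]
  This forces $\Delta\le1-1/K$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Lemma~\ref{lem:overlap} gives \eqref{eq:K}. Suppose that two Doeblin measures
  have a nonzero difference $\sigma$, with Jordan decomposition
  $\sigma^+-\sigma^-$. Then also $\sigma=L^*\sigma^+-L^*\sigma^-$, so
  $L^*\sigma^\pm\ge\sigma^\pm$ by the minimality of that decomposition. Equality
  holds because $L^*$ preserves total mass. Normalising $\sigma^+$ and
  $\sigma^-$, we obtain mutually singular Doeblin measures $\mu$ and $\nu$.

  Take a Borel set $B$ with $\mu(B)=1$ and $\nu(B)=0$, and a finite union of
  cylinders $C$ with $(\mu+\nu)(B\mathbin\triangle C)<1/K$. The indicator of $C$
  is local and $\mu(C)-\nu(C)>1-1/K$, which contradicts
  Proposition~\ref{prop:gap}.
\end{proof}

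\section{A larger constant}\label{sec:better}
The Cauchy--Schwarz step in Lemma~\ref{lem:overlap} turns $K^{-c^2/8}$ into
$K^{-c^2/4}$. Estimating the minimum directly avoids this loss.

\begin{lemma}\label{lem:better}
  If $\limsup_{n\to\infty}\sqrt n\,r_n<2\sqrt2$, then \eqref{eq:K} holds for
  some $K$ and $M$.
\end{lemma}

\begin{proof}
  Choose $c<2\sqrt2$ and $M$ with $r_n\le c/\sqrt n$ for $n\ge M$, and then
  $\lambda>1/2$ with $\alpha:=\lambda c^2/4<1$. After increasing $M$, we have
  \[
    \log(1+t)\ge t-\lambda t^2\qquad\text{for }|t|\le \frac{c}{2\sqrt M}.
  \]
  With the notation of the proof of Lemma~\ref{lem:overlap}, put
  \[
    t_k=\frac{g_k-\tl g_k}{g_k+\tl g_k}=\tanh\delta_k,\qquad S=\sum_{k=1}^bt_k.
  \]
  Then $|t_k|\le|\delta_k|\le c/(2\sqrt M)$, and $\sum_kt_k^2\le(c^2/4)\log K$
  as in \eqref{eq:delta}. Since $\xi_x^b=Q\prod_k(1+t_k)$ and
  $\xi_y^b=Q\prod_k(1-t_k)$, it follows that
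  \[
    \min\{\xi_x^b,\xi_y^b\}\ge Q\exp\Bigl(-|S|-\lambda\sum_kt_k^2\Bigr)
    \ge K^{-\alpha}\,Q\,e^{-|S|}.
  \]
  Let $\E$ be expectation with respect to $Q$. The variable $t_k$ depends only
  on $a_1,\dots,a_k$, and
  \[
    \E(t_k\mid a_1,\dots,a_{k-1})=\tfrac12\sum_{a_k\in A}(g_k-\tl g_k)=0.
  \]
  So the $t_k$ are orthogonal, and
  $(\E|S|)^2\le\E S^2=\E\sum_kt_k^2\le(c^2/4)\log K$. By Jensen's inequality,
  \[
    \sum_w\min\{\xi_x^b,\xi_y^b\}\ge K^{-\alpha}e^{-\E|S|}
    \ge K^{-\alpha}e^{-(c/2)\sqrt{\log K}}.
  \]
  As $\alpha<1$, the last expression exceeds $1/K$ when $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
  Repeat the argument of Subsection~\ref{sec:finish}, with
  Lemma~\ref{lem:better} in place of Lemma~\ref{lem:overlap}.
\end{proof}

\end{document}
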